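# The Kostant–Wallach coordinates from the perspective of linear algebra

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Kostant and Wallach proved a commutative analogue of the Gelfand–Kirillov theorem for the space $M(n)$ of complex $n\times n$ matrices. On a Galois covering of a Zariski open subset of $M(n)$, they completed the eigenvalues of the upper left blocks to a global coordinate system with the Poisson brackets of a phase space. We give a short, self-contained proof of their theorem, with the same coordinates. The point is that the differential of each coordinate is a matrix of rank one, so that each bracket is a $2\times 2$ determinant. One eigenvector equation evaluates all of these determinants. No flows, adjoint orbits or Lagrangian submanifolds are needed, and the torus action on which the original proof rests becomes a consequence.

## 0. Introduction

**0.1.** We follow the notation of [KW2]. Put $I_k=\{1,\ldots,k\}$, $d(k)=k(k+1)/2$ and $I_{[m]}=I_{d(m)}-I_{d(m-1)}$. The $m$ indices in $I_{[m]}$ will be said to have *level* $m$. Let $e_1,\ldots,e_n$ be the standard column vectors and let $\mathbb C^m$ be the span of the first $m$ of them. For $x\in M(n)$, the upper left $m\times m$ block $x_m$ is regarded as an operator on $\mathbb C^m$. The Poisson bracket of the matrix entries $\alpha_{pq}$ is, as in [KW1, (1.6)],
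$$[\alpha_{pq},\alpha_{kl}]=\delta_{qk}\,\alpha_{pl}-\delta_{lp}\,\alpha_{kq}. \tag{0.1}$$

Let $\mathfrak e_{\Omega(n)}$ be the set of $r\in\mathbb C^{d(n)}$ such that $r_i\ne r_j$ whenever $i$ and $j$ are distinct indices of equal or adjacent levels. Put $P_0=1$ and $P_m(\lambda)=\prod_{i\in I_{[m]}}(\lambda-r_i)$. The space denoted by $M_\Omega(n,\mathfrak e)$ in [KW2] is
$$X=\{(r,x)\in \mathfrak e_{\Omega(n)}\times M(n)\mid \det(\lambda-x_m)=P_m(\lambda)\text{ for all }m\in I_n\}. \tag{0.2}$$
The bracket (0.1) lifts to $X$ (see §1.1), and we write $\xi_f=[f,\,\cdot\,]$. Let $H\subset X$ be the set of points at which $x$ is Hessenberg, meaning that its entries are $1$ on the subdiagonal and $0$ below it.

We will prove the main theorem of [KW2] (Theorem 0.16 there), together with the description of the coordinates that accompanies it.

**Theorem 0.1 (Kostant–Wallach).** *There are regular functions $s_j$, $j\in I_{d(n-1)}$, on $X$ with the following properties.*

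(a) *The functions $r_1,\ldots,r_{d(n)},s_1,\ldots,s_{d(n-1)}$ define an algebraic isomorphism of $X$ onto the Zariski open set*
$$Y=\mathfrak e_{\Omega(n)}\times(\mathbb C^\times)^{d(n-1)}\subset\mathbb C^{n^2}.$$

(b) *For all indices for which the functions are defined,*
$$[r_i,r_j]=0,\qquad [r_i,s_j]=\delta_{ij}\,s_j,\qquad [s_i,s_j]=0. \tag{0.3}$$

(c) *The vector fields $\xi_{r_i}$, $i\in I_{d(n-1)}$, integrate to an algebraic action of $A=(\mathbb C^\times)^{d(n-1)}$, and the action map $A\times H\to X$ is an isomorphism. Each $s_j$ equals $1$ on $H$, and it is determined by this condition and the middle relation of (0.3).*

By the last statement, the $s_j$ are exactly the functions of [KW2]. The consequences for the function field of $X$ are drawn in Theorem 2.3.

**0.2.** Here is the plan. For $i$ of level $m<n$, let $v_i$ be the eigenvector of $x_m$ with eigenvalue $r_i$ and $m$th coordinate $1$. Then
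$$x_{m+1}\,v_i=r_i\,v_i+b_i\,e_{m+1} \tag{0.4}$$
for a scalar $b_i$, and we take $s_i=1/b_i$. In §1, part (a) comes from a partial fraction expansion. In §2 we differentiate (0.4) once and find that $dr_i$ and $db_i$ both have the form $y\mapsto w\,y\,v_i$, with $w$ a row vector. Part (b) follows without computing $w$. Part (c) is then read off in the coordinates.

**0.3.** In [KW2] the torus action comes first. It is constructed from the orbit theory of [KW1], shown to be algebraic, and used to define the $s_j$. Part (a) is obtained with Zariski's main theorem. The relation $[s_i,s_j]=0$ is deduced from the fact that the Hessenberg matrices meet the regular semisimple adjoint orbits in Lagrangian submanifolds, which is derived from Kostant's cross-section theorems [K].

The closest work to the present paper is that of Shomron and Parlett [SP]. The $b_i$ are their arrow coordinates, and the computation in Proposition 1.1 is theirs. We repeat it, letting the eigenvalues vary. They also identify the arrow coordinates with those of [KW2]. (Whether one finds $b_i$ or $1/b_i$ depends on the sign chosen in (0.1).) Their matrix construction treats one fiber at a time, and it acquires its Poisson meaning through that identification.

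There are other routes to such coordinates. Gerasimov, Kharchev and Lebedev [GKL, §3] parametrize a covering of an open part of an orbit by a product of diagonalizing matrices, and show that the parameters are Darboux coordinates for the orbit's symplectic form. Bielawski and Pidstrygach [BP] recover the $r_i$ and $s_j$ through a symplectomorphism with a space of rational maps into a flag manifold. The Hermitian theory goes back to Guillemin and Sternberg [GS], and Flaschka and Millson [FM] construct angle variables from eigenvectors in that setting.

Obtaining canonical coordinates from a normalized eigenvector is a familiar device in the theory of Lax matrices; see [AHH]. Equation (0.4) says that an $(m+1)\times m$ matrix pencil drops rank at the point $(r_i,b_i)$; compare [MPS] for the Poisson geometry of point configurations presented in this way. Case 2 in the proof of Theorem 2.2 is an infinitesimal form of Thimm's argument [T].

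Our contribution is the argument of §2.1 and §2.2, which yields the three relations (0.3) together. To our knowledge it is new. No result of the papers just cited is assumed below.

## 1. The eigenvectors $v_i$ and the coordinates $b_i$

**1.1.** The $r_i$ of a given level are distinct. Hence $X$ is cut out of the affine variety $\mathfrak e_{\Omega(n)}\times M(n)$ by the $d(n)$ equations
$$\det(r_i-x_m)=0,\qquad i\in I_{[m]},\ m\in I_n.$$
On $X$, their Jacobian matrix with respect to $r$ is diagonal, with nonzero entries $P_m'(r_i)$. Thus $X$ is nonsingular and the projection $X\to M(n)$ is étale. We use the projection to identify each tangent space of $X$ with $M(n)$. The lifted bracket is
$$[f,g]=\sum_{p,q,k,l}\frac{\partial f}{\partial\alpha_{pq}}\,\frac{\partial g}{\partial\alpha_{kl}}\,[\alpha_{pq},\alpha_{kl}]. \tag{1.1}$$

**1.2.** Let $i$ have level $m<n$, and let $u\in\mathbb C^{m-1}$ be the last column of $x_m$ without its bottom entry. Since $\det(r_i-x_{m-1})=P_{m-1}(r_i)\neq0$, the first $m-1$ rows of the equation $x_mv=r_iv$ force $v$ to be a multiple of
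$$v_i=e_m+(r_i-x_{m-1})^{-1}u\ \in\ e_m+\mathbb C^{m-1}. \tag{1.2}$$
(For $m=1$ read $v_1=e_1$.) So $v_i$ is the eigenvector described in §0.2, and the $v_i$, $i\in I_{[m]}$, form a basis of $\mathbb C^m$. By (1.2), both $v_i$ and the scalar $b_i$ of (0.4) are regular on $X$.

**Proposition 1.1** (cf. [SP]). *The map $(r,x)\mapsto(r,b)$ is an algebraic isomorphism $X\to Y$. It carries $H$ onto the set where all $b_i=1$.*

**Proof.** Fix $r\in\mathfrak e_{\Omega(n)}$. Necessarily $x_1=(r_1)$. Suppose that $m<n$ and that $x_m$ has been chosen so that $x_1,\ldots,x_m$ have characteristic polynomials $P_1,\ldots,P_m$. This fixes the basis $v_i$, $i\in I_{[m]}$. Extending $x_m$ to a matrix $x_{m+1}$ amounts to choosing the numbers $b_i$ in (0.4) and the numbers $c_i,a$ in
$$x_{m+1}\,e_{m+1}=\sum_{i\in I_{[m]}}c_i\,v_i+a\,e_{m+1}.$$
In the basis formed by the $v_i$ and $e_{m+1}$, the matrix of $x_{m+1}$ is diagonal apart from its last row and column. Therefore
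$$\frac{\det(\lambda-x_{m+1})}{P_m(\lambda)}=\lambda-a-\sum_{i\in I_{[m]}}\frac{b_i\,c_i}{\lambda-r_i}.$$
Compare this with the partial fraction expansion of $P_{m+1}/P_m$. The characteristic polynomial of $x_{m+1}$ is $P_{m+1}$ if and only if
$$a=\sum_{j\in I_{[m+1]}}r_j-\sum_{i\in I_{[m]}}r_i,\qquad b_i\,c_i=-\frac{P_{m+1}(r_i)}{P_m'(r_i)}\quad(i\in I_{[m]}). \tag{1.3}$$
Now $P_{m+1}(r_i)\ne0$. Hence the $b_i$ must be nonzero, and every choice of nonzero $b_i$ gives exactly one admissible $x_{m+1}$.

By induction the map is a bijection onto $Y$. Its inverse is regular, because the construction divides only by $P_{m-1}(r_i)$, $P_m'(r_i)$, $b_i$ and the determinant of the basis $(v_i)_{i\in I_{[m]}}$, none of which vanishes on $Y$.

Finally, $b_i=1$ for all $i\in I_{[m]}$ if and only if the rows $(x_{m+1,1},\ldots,x_{m+1,m})$ and $(0,\ldots,0,1)$ agree on the basis $v_i$, that is, are equal. This gives the statement about $H$. QED

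## 2. The Poisson brackets as $2\times2$ determinants

**2.1.** Fix a point $(r,x)\in X$. In §2.1 and §2.2, differentials and brackets are evaluated at this point.

**Lemma 2.1.** *Let $i$ have level $m<n$, and let $f$ be $r_i$ or $b_i$. There is a row vector $w$ such that*
$$df(y)=w\,y\,v_i\qquad\text{for all }y\in M(n), \tag{2.1}$$
*and such that*

(i) *$w\,e_k=0$ for $k>m+1$;*

(ii) *$w\,(x-r_i)$ vanishes on $\mathbb C^{m-1}$;*

(iii) *$(w\,v_i,\ w\,e_{m+1})$ is $(1,0)$ if $f=r_i$, and is $(0,1)$ if $f=b_i$.*

**Proof.** Differentiating (0.4) in the direction $y$ gives
$$y_{m+1}\,v_i=dr_i(y)\,v_i+db_i(y)\,e_{m+1}-(x_{m+1}-r_i)\,dv_i(y), \tag{2.2}$$
where $dv_i(y)\in\mathbb C^{m-1}$ by (1.2). As $y$ varies, the left side runs over all of $\mathbb C^{m+1}$. Hence
$$\mathbb C^{m+1}=\mathbb C\,v_i+\mathbb C\,e_{m+1}+(x_{m+1}-r_i)\,\mathbb C^{m-1},$$
and by dimension the sum is direct. Let $w$ be the linear functional giving the coefficient of $v_i$ in this decomposition if $f=r_i$, and that of $e_{m+1}$ if $f=b_i$. Extend it to $\mathbb C^n$ by (i). Then $wy=wy_{m+1}$ on $\mathbb C^{m+1}$ for every matrix $y$, including $y=x$. So (ii) and (iii) hold by construction, and applying $w$ to (2.2) gives (2.1). QED

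**2.2.** The lemma determines the brackets.

**Theorem 2.2.** *Let $i,j\in I_{d(n-1)}$. Then $[r_i,b_i]=-b_i$. If $i\neq j$, each of $r_i,b_i$ Poisson commutes with each of $r_j,b_j$.*

**Proof.** Let $f\in\{r_i,b_i\}$ and $g\in\{r_j,b_j\}$, and let $w$ and $w'$ be their row vectors from Lemma 2.1. By (2.1), $\partial f/\partial\alpha_{pq}=w_p\,(v_i)_q$ and $\partial g/\partial\alpha_{kl}=w'_k\,(v_j)_l$. Substituting in (1.1) and using (0.1), we obtain
$$[f,g]=\det\begin{pmatrix} w\,x\,v_j & w\,v_j\\ w'x\,v_i & w'v_i\end{pmatrix}. \tag{2.3}$$
By antisymmetry there are three cases to consider.

*Case 1: $i=j$, $f=r_i$, $g=b_i$.* By (0.4), (i) and (iii), the rows in (2.3) are $(r_i,1)$ and $(b_i,0)$. The determinant is $-b_i$.

*Case 2: $j$ has level $m$ and $i$ has lower level.* By (i), $w$ involves only the first $m$ coordinates, and in those coordinates $xv_j$ agrees with $r_jv_j$. Thus $wxv_j=r_j\,wv_j$. Also $v_i\in\mathbb C^{m-1}$, so that $w'xv_i=r_j\,w'v_i$ by (ii). The columns in (2.3) are proportional, and $[f,g]=0$.

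*Case 3: $i\ne j$ both have level $m$.* Now $v_j-v_i\in\mathbb C^{m-1}$, so (ii) gives $w(x-r_i)v_j=w(x-r_i)v_i$. Hence, by (0.4) and (i),
$$w\,(x-r_i)\,v_j=b_i\;w\,e_{m+1},\qquad w\,(x-r_j)\,v_j=b_j\;w\,e_{m+1}.$$
Solving these two equations for the first row in (2.3) gives
$$(w\,x\,v_j,\ w\,v_j)=(w\,e_{m+1})\left(\frac{r_jb_i-r_ib_j}{r_j-r_i},\ \frac{b_i-b_j}{r_j-r_i}\right).$$
The vector in large parentheses is unchanged when $i$ and $j$ are interchanged. So the second row in (2.3) is $w'e_{m+1}$ times the same vector. The rows are proportional, and $[f,g]=0$. QED

**2.3. Proof of Theorem 0.1.** Put $s_j=1/b_j$. Proposition 1.1 gives (a), and shows that $H$ is the set where all $s_j=1$.

Theorem 2.2 gives (b) for indices of level less than $n$. It remains to see that $r_i$ is Poisson central when $i$ has level $n$. By (0.1), each $\xi_{\alpha_{pq}}$ is an infinitesimal conjugation, so the coefficients of $P_n(\lambda)=\det(\lambda-x)$ are central. Applying any $\xi_f$ to $P_n(r_i)=0$ therefore gives $P_n'(r_i)\,[f,r_i]=0$, whence $[f,r_i]=0$. This proves (b).

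In the coordinates of (a), the relations (0.3) say that
$$\xi_{r_i}=s_i\,\frac{\partial}{\partial s_i},\qquad i\in I_{d(n-1)}.$$
These are the vector fields of the algebraic action
$$\zeta\cdot(r,s)=(r,\ \zeta_1^{-1}s_1,\ldots,\zeta_{d(n-1)}^{-1}s_{d(n-1)}),\qquad \zeta\in A. \tag{2.4}$$
The inverses appear because, as in [KW2], the vector fields of an action are obtained by differentiating its contragredient action on functions. The map $A\times H\to X$ is $(\zeta,r)\mapsto(r,\zeta^{-1})$, which is an isomorphism. In particular $s_j(\zeta\cdot h)=\zeta_j^{-1}$ for $h\in H$, and this is the formula by which $s_j$ is defined in [KW2, (5.58)].

Finally, suppose that $\tilde s_j$ satisfies the middle relation of (0.3) and equals $1$ on $H$. Then $\tilde s_j/s_j$ is annihilated by every $\partial/\partial s_i$, so it depends only on $r$. Evaluating on $H$ shows that it is $1$. This proves (c). QED

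**2.4.** We conclude with the Gelfand–Kirillov form of the result (see [KW2, Proposition 4.12 and Theorems 5.24, 5.25]). By Theorem 0.1(a), $X$ is irreducible. Its function field $F(n,\mathfrak e)$ contains the function field $F(n)$ of $M(n)$, since the projection $X\to M(n)$ is étale. The group $\Sigma_n=S_1\times\cdots\times S_n$ acts on $X$ by fixing $x$ and permuting the $r_i$ within each level. For $i\in I_{d(n-1)}$ put $r_{(i)}=r_i/s_i=r_ib_i$, a regular function on $X$.

**Theorem 2.3.** *The field $F(n,\mathfrak e)$ is freely generated over $\mathbb C$ by the $n$ Poisson central functions $r_k$, $k\in I_{[n]}$, and the functions $r_{(i)},s_i$, $i\in I_{d(n-1)}$. The latter satisfy*
$$[r_{(i)},r_{(j)}]=0,\qquad [r_{(i)},s_j]=\delta_{ij},\qquad [s_i,s_j]=0. \tag{2.5}$$
*The extension $F(n,\mathfrak e)/F(n)$ is Galois with group $\Sigma_n$. This group permutes the $s_i$, the $r_{(i)}$ and the factors of $A$ as it permutes the $r_i$. An element $\zeta\in A$ fixes every $r_i$ and multiplies $s_j$ by $\zeta_j$.*

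**Proof.** The first statement and (2.5) follow from Theorem 0.1 by the invertible substitution $r_i=r_{(i)}s_i$.

By (0.2), $F(n,\mathfrak e)$ is the splitting field over $F(n)$ of the polynomials $\det(\lambda-x_m)$, $m\in I_n$. Its Galois group therefore embeds in $\Sigma_n$, and the action of $\Sigma_n$ on $X$ shows that it is all of $\Sigma_n$.

By (1.2) and (0.4), the $s_i$ of a given level are one and the same function of $x$ and $r_i$, so they are permuted along with the $r_i$. The remaining assertions are read from (2.4). QED
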